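\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}

\newcommand{\al}{\alpha}
\newcommand{\seq}{\subseteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\llc}{llc}
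\DeclareMathOperator{\urc}{urc}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Polyocollection ideals with quadratic Gr\"obner bases]{A short proof for natural polyocollection ideals with quadratic Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2026, Wang and Guo studied the natural polyocollections whose inner $2$-minors form a Gr\"obner basis for one of two lexicographic orders. They proved that the coordinate ring is a Cohen--Macaulay domain, found its dimension, and identified its $h$-polynomial and regularity with the switching rook polynomial and the rook number. We give a short, self-contained proof of the whole theorem. It rests on one linear identity for the four corners of an inner interval. The identity gives primality and the Gr\"obner basis together, and it singles out one rook configuration in each switching class. The remaining statements follow from one induction on subsets of the vertex set.
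\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

To a finite collection of unit cells in the plane, Qureshi \cite{Q} attached the ideal generated by its inner $2$-minors. Two questions about this ideal have received particular attention.

The first asks when the ideal is prime. This is the case for simple polyominoes \cite{HS,QSS}, and for polyominoes whose inner $2$-minors form a Gr\"obner basis for certain reverse lexicographic orders \cite{MRR2}. Mascia, Rinaldo and Romeo \cite{MRR} conjectured that zig-zag walks are the only obstruction. A common approach is to compare the ideal with the ideal of a saturated lattice \cite{Q,HQS,MRR2}.

The second asks for the Hilbert series and the regularity of the coordinate ring. The $h$-polynomial is expected to be the switching rook polynomial, and the regularity to be the rook number. This is known for simple thin polyominoes \cite{RR}, parallelogram polyominoes \cite{QRR}, frame polyominoes \cite{JN}, and convex collections satisfying one of the two conditions below \cite{NQR}.

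Cisto, Navarra and Veer \cite{CNV} replaced cells by rectangles and obtained polyocollections. Wang and Guo \cite{WG} call a polyocollection $\cC$ \emph{natural} if its rectangles have disjoint interiors. They say that it is of \emph{type $\cQ_1$} if it satisfies $(\dag)$, and of \emph{type $\cQ_2$} if it satisfies $(\dag\dag)$.
\begin{itemize}
\item[$(\dag)$] If $[\ba,\bb]$ and $[\bb,\bc]$ are inner intervals, then $[\bd,\bc]$ is an inner interval for some anti-diagonal corner $\bd$ of $[\ba,\bb]$.
\item[$(\dag\dag)$] If the lower right corner of one inner interval is the upper left corner of another, then at least one of the two intervals that complete them to a rectangle is inner.
\end{itemize}
For collections of cells, these are Qureshi's criteria for the inner $2$-minors to form a lexicographic Gr\"obner basis \cite[Theorem 4.1 and Remark 4.2]{Q}.

Wang and Guo answered both questions for natural polyocollections of these types. For primality, they carry the zero-sum description of the lattice over from collections of cells and reduce labelings by two nested inductions. Cohen--Macaulayness then comes from theorems of Sturmfels and Hochster. For the Hilbert series, they build auxiliary polyocollections and follow the switching classes through a recursion, which requires an analysis of ten arrangements of three rooks.

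The proof given here starts by rewriting $(\dag)$ as a linear identity (Lemma \ref{identity}). The identity provides an explicit dual basis for the lattice, from which primality follows without induction. It also shows that each switching class has a unique canonical member, so that switches play no part in the recursion. The recursion runs over sets of vertices of the given polyocollection, and it yields the dimension, Cohen--Macaulayness and the Hilbert series together. We use no result of \cite{WG} and do not assume the Gr\"obner basis criterion. Only textbook commutative algebra is quoted.

Several ideas are borrowed. The lattice, and the fact that it is saturated, are from \cite{Q,HQS,CNV}. Sums of a labeling over a region also occur in the zero-sum condition, where the regions are quadrants; see \cite[Section 3]{WG} and the references there. Canonical rook configurations are used, in mirror image, in \cite{JN}. The exact sequence at an extreme vertex is the method of \cite{NQR,WG}. Our indexing of rooks by lower left corners follows \cite{WG}, and the replacement of a corner in Lemma \ref{recursion} corresponds to the stretched intervals of \cite[Setup 5.3]{WG}.

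Section \ref{sec2} fixes the notation. Section \ref{sec3} proves the identity and applies it to labelings and to rooks. Primality is proved in Section \ref{sec4}, and the invariants are computed in Section \ref{sec5}. Theorems \ref{prime} and \ref{invariants} together give the following result.

\begin{main}[Wang and Guo \cite{WG}]
For every field $\KK$ and every natural polyocollection $\cC$ of type $\cQ_1$ or $\cQ_2$$:$
\begin{itemize}
\item[(1)] the ideal $I_{\cC}$ is prime$;$
\item[(2)] the ring $\KK[\cC]$ is a Cohen--Macaulay domain of dimension $|V(\cC)|-|\cC|$$;$
\item[(3)] its $h$-polynomial is the switching rook polynomial $\widetilde r_{\cC}(t)$, and its regularity is the rook number $r(\cC)$.
\end{itemize}
\end{main}

\section{Preliminaries}\label{sec2}

\subsection{Algebraic invariants}

Let $S$ be a standard graded polynomial ring over $\KK$. A finitely generated graded $S$-module $M$ of dimension $d$ has Hilbert series $H_M(t)=h_M(t)/(1-t)^d$, and the numerator is its \emph{$h$-polynomial}. We need three standard facts.

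\begin{lem}\label{standard}
Let $I$ be a proper homogeneous ideal of $S$ and $<$ a monomial order.
\begin{itemize}
\item[(1)] The rings $S/I$ and $S/\ini_<(I)$ have the same Hilbert series. If the second is Cohen--Macaulay, so is the first.
\item[(2)] If the outer terms of a short exact sequence of finitely generated graded $S$-modules are Cohen--Macaulay of dimension $d$, so is the middle term.
\item[(3)] If $S/I$ is Cohen--Macaulay, then $\reg(S/I)=\deg h_{S/I}(t)$.
\end{itemize}
\end{lem}

For (1), see \cite[Theorem 3.3.4 and Corollary 6.1.5]{HH}. Part (2) follows from the depth lemma \cite[Proposition 1.2.9]{BH}. Part (3) reduces to the Artinian case on extending the field and factoring out a maximal regular sequence of linear forms.

\subsection{Polyocollections and rook configurations}

For $\ba=(a_1,a_2)$ and $\bb=(b_1,b_2)$ in $\ZZ^2$, write $\ba\le\bb$ if $a_1\le b_1$ and $a_2\le b_2$, and write $\ba\ll\bb$ if both inequalities are strict. For $\ba\ll\bb$, we identify the \emph{proper interval} $I=[\ba,\bb]$ with the closed rectangle $[a_1,b_1]\times[a_2,b_2]\seq\mathbb{R}^2$. Its \emph{diagonal corners} are $\llc(I)=\ba$ and $\urc(I)=\bb$, and its \emph{anti-diagonal corners} are $(a_1,b_2)$ and $(b_1,a_2)$.

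A \emph{natural polyocollection} is a finite set $\cC$ of proper intervals, called \emph{basic intervals}, with the following property. Any two of them have disjoint interiors, and either they intersect in a common edge, or each edge of one meets each edge of the other in at most one point. Let $V=V(\cC)$ be the set of corners of basic intervals, called \emph{vertices}, and let $\Omega$ be the union of the basic intervals. Since interiors are disjoint, $\llc$ and $\urc$ are injective on $\cC$.

An \emph{inner interval} is a proper interval that is a union of basic intervals. Its corners are vertices. We write
$$\ba\to\bb\quad\text{if $[\ba,\bb]$ is an inner interval.}$$
In that case, with $\bc,\bd$ the anti-diagonal corners, $x_{\ba}x_{\bb}-x_{\bc}x_{\bd}$ is an \emph{inner $2$-minor}. These binomials generate the ideal $I_{\cC}$ of $S_{\cC}=\KK[x_{\bv}\mid\bv\in V]$, and $\KK[\cC]=S_{\cC}/I_{\cC}$ is the \emph{coordinate ring}.

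We say that $\ba$ \emph{precedes} $\bb$ if $a_1<b_1$, or if $a_1=b_1$ and $a_2<b_2$. The words \emph{first} and \emph{last} refer to this total order, which refines $\le$. Let $\lex$ be the lexicographic monomial order in which $x_{\ba}$ is smaller than $x_{\bb}$ when $\ba$ precedes $\bb$. The inner $2$-minor above has initial monomial $x_{\ba}x_{\bb}$.

The next lemma will often be used without mention.

\begin{lem}\label{grid}
Let $\cC$ be a natural polyocollection.
\begin{itemize}
\item[(1)] The only vertices in a basic interval are its corners.
\item[(2)] For vertices $\ba\ll\bb$, we have $\ba\to\bb$ if and only if $[\ba,\bb]\seq\Omega$. In this case the basic intervals in $[\ba,\bb]$ form a rectangular grid.
\end{itemize}
\end{lem}

\begin{proof}
If two basic intervals meet, their intersection is a point or a segment. A point is a corner of both. A segment lies in an edge of each, so it is a common edge. This proves (1).

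Suppose that $[\ba,\bb]\seq\Omega$. A point $(p,q)\in[\ba,\bb]$ with $p,q\notin\ZZ$ lies in a unique basic interval $X\times Y$. When the point moves horizontally in $[\ba,\bb]$, it changes basic interval only across a common vertical edge. Hence $Y$ depends only on $q$, and likewise $X$ depends only on $p$. These basic intervals therefore form a grid covering $[\ba,\bb]$. By (1), $\ba$ and $\bb$ are nodes of the grid, so its union is exactly $[\ba,\bb]$. The converse is clear.
\end{proof}

A \emph{row} of $\cC$ is a maximal strip of basic intervals joined along vertical edges, and a \emph{column} is a maximal strip joined along horizontal edges. A \emph{rook configuration} is a set $F\seq\cC$ with at most one member in each row and each column. The largest size of such a set is the \emph{rook number} $r(\cC)$.

Consider an inner interval whose grid has at least two rows and two columns. Its lower left and upper right basic intervals are in \emph{diagonal position}, and its upper left and lower right ones are in \emph{anti-diagonal position}. A \emph{switch} replaces one of these pairs in a rook configuration by the other. It does not change which rows and columns are occupied. Configurations joined by a sequence of switches lie in the same \emph{switching class}. The coefficient of $t^k$ in the \emph{switching rook polynomial} $\widetilde r_{\cC}(t)$ is the number of classes of configurations of size $k$. By Lemma \ref{grid}, these definitions agree with those of \cite{WG}.

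The reflection $(p,q)\mapsto(-p,q)$ turns type $\cQ_2$ into type $\cQ_1$. It preserves the inner $2$-minors up to sign, the rook configurations and the switches. Hence it suffices to treat one type, and \emph{from now on $\cC$ is a natural polyocollection of type $\cQ_1$}.

\section{A corner identity and its consequences}\label{sec3}

\subsection{The lattice of a polyocollection}

For a labeling $\al\in\ZZ^V$ and a set $X\seq V$, put $\al(X)=\sum_{\bv\in X}\al(\bv)$. For an inner interval $I$, let $\mu_I$ be the labeling with value $1$ at the diagonal corners, $-1$ at the anti-diagonal corners, and $0$ elsewhere. Let $\Lambda\seq\ZZ^V$ be the lattice spanned by the $\mu_A$ with $A\in\cC$. Summing over the grid of $I$ shows that $\mu_I\in\Lambda$ for every inner interval $I$. Finally, put
$$N(\bu)=\{\bv\in V\mid\bu\to\bv\}.$$

\begin{lem}\label{identity}
For every inner interval $I=[\ba,\bb]$ and every vertex $\bu$,
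$$\mu_I(N(\bu))=\begin{cases}1&\text{if }\ba\le\bu\ll\bb,\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Let $\bc=(a_1,b_2)$ and $\bd=(b_1,a_2)$. We may assume that $\bu\ll\bb$, since otherwise $N(\bu)$ contains no corner of $I$.

(i) If $\ba\le\bu$, then $\bb$ is the only corner of $I$ in $N(\bu)$, and the sum is $1$.

(ii) If $u_1<a_1$ and $u_2\ge a_2$, then $\ba,\bd\notin N(\bu)$. Since $[\bu,\bc]\seq[\bu,\bb]\seq[\bu,\bc]\cup I$, we have $\bu\to\bb$ if and only if $\bu\to\bc$. So the sum is $0$. The case $u_1\ge a_1$, $u_2<a_2$ is symmetric.

(iii) Let $\bu\ll\ba$, as in Figure \ref{fig1}. If $\bu\not\to\ba$, then $N(\bu)$ contains no corner of $I$. If $\bu\to\ba$, then $(\dag)$, applied to $[\bu,\ba]$ and $I$, gives $\bu\to\bc$ or $\bu\to\bd$. Since $[\bu,\bb]=[\bu,\bc]\cup[\bu,\bd]\cup I$, both hold exactly when $\bu\to\bb$. So $N(\bu)$ contains as many diagonal as anti-diagonal corners of $I$, and the sum is $0$.
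\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw[fill=black!15,thick] (0,0) rectangle (2,1);
\draw[fill=black!15,thick] (2,1) rectangle (4.5,2.2);
\draw[densely dashed] (0,1)--(0,2.2)--(2,2.2) (2,0)--(4.5,0)--(4.5,1);
\node[below left] at (0,0) {$\bu$};
\node[below left] at (2,1) {$\ba$};
\node[above right] at (4.5,2.2) {$\bb$};
\node[above] at (2,2.2) {$\bc$};
\node[right] at (4.5,1) {$\bd$};
\node at (3.25,1.6) {$I$};
\end{tikzpicture}
\caption{By $(\dag)$, at least one dashed rectangle lies in $\Omega$}\label{fig1}
\end{figure}

\begin{cor}\label{dual}
The group $\ZZ^V/\Lambda$ is torsion-free. Moreover, let $0\ne\al\in\Lambda$ and let $\bs$ be the first vertex with $\al(\bs)\ne0$. Then
$$\al(N(\bs))=\al(\bs),\qquad\text{and}\qquad\al(N(\bu))=0\ \text{ whenever $\bu$ precedes $\bs$.}$$
\end{cor}

\begin{proof}
For $A\in\cC$, Lemmas \ref{identity} and \ref{grid}(1) show that $\mu_A(N(\bu))$ is $1$ if $\bu=\llc(A)$ and is $0$ otherwise. Hence, for $\al=\sum_{A\in\cC}n_A\mu_A$,
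\[\al(N(\bu))=\begin{cases}n_A&\text{if }\bu=\llc(A)\text{ with }A\in\cC,\\0&\text{if }\bu\notin\llc(\cC).\end{cases}\tag{$\ast$}\label{coefficients}\]
If an integer divides all values of $\al$, it therefore divides every $n_A$. Thus $\ZZ^V/\Lambda$ is torsion-free.

Among the $A$ with $n_A\ne0$, take the one whose lower left corner comes first. The lower left corner of an interval precedes its other corners, so $\bs=\llc(A)$ and $\al(\bs)=n_A$. Both equalities now follow from \eqref{coefficients}.
\end{proof}

\subsection{Switching classes of rook configurations}

A rook configuration is \emph{canonical} if no two of its members are in diagonal position. For distinct $A,B\in\cC$, Lemma \ref{grid} shows that $\llc(A)\to\urc(B)$ holds in exactly three situations: $B$ is to the right of $A$ in the same row, $B$ is above $A$ in the same column, or the two are in diagonal position with $A$ at the lower left. Hence a subset $F\seq\cC$ is a canonical rook configuration if and only if
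\[\llc(A)\not\to\urc(B)\quad\text{for all distinct }A,B\in F.\tag{$\ast\ast$}\label{canonical}\]

\begin{prop}\label{unique}
Each switching class contains exactly one canonical configuration.
\end{prop}

\begin{proof}
For $F\seq\cC$, let $\chi_F\in\ZZ^V$ be the indicator vector of $\{\urc(A)\mid A\in F\}$. Switching a diagonal pair $A,B$ subtracts $\mu_I$ from $\chi_F$, where $I=[\urc(A),\urc(B)]$. This lowers the monomial $x^{\chi_F}$ in the order $\lex$, so the member of a class with the smallest monomial is canonical.

Suppose that $F\ne G$ are canonical and lie in the same class. Then $\al=\chi_F-\chi_G$ is a nonzero element of $\Lambda$. By symmetry, we may assume that the first vertex in its support is $\urc(A)$ with $A\in F\setminus G$. Since $F$ and $G$ occupy the same rows and columns, $G$ has a member $B_1$ in the row of $A$ and a member $B_2$ in the column of $A$. Neither equals $A$, so neither lies in $F$. Hence $\urc(A)$ precedes $\urc(B_1)$ and $\urc(B_2)$, which means that $B_1$ is to the right of $A$ and $B_2$ is above $A$.

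Put $\bu=\llc(A)$. We have just shown that $\chi_G(N(\bu))\ge2$, whereas $\chi_F(N(\bu))=1$ by \eqref{canonical}. But $\bu$ precedes $\urc(A)$, so $\al(N(\bu))=0$ by Corollary \ref{dual}. This is a contradiction.
\end{proof}

\section{Primality for types $\cQ_1$ and $\cQ_2$}\label{sec4}

Let $J=(x_{\ba}x_{\bb}\mid\ba\to\bb)\seq S_{\cC}$.

\begin{thm}\label{prime}
The ideal $I_{\cC}$ is prime, and $\ini_{\lex}(I_{\cC})=J$.
\end{thm}

\begin{proof}
By Corollary \ref{dual}, the group algebra $L=\KK[\ZZ^V/\Lambda]$ is a Laurent polynomial ring, hence a domain. Sending each monomial to the class of its exponent vector defines a homomorphism $\pi\colon\KK[\cC]\to L$. Since $J\seq\ini_{\lex}(I_{\cC})$, the monomials outside $J$ span $\KK[\cC]$.

Suppose that two distinct monomials $x^\beta,x^\gamma\notin J$ have the same image. Then $\al=\beta-\gamma$ is a nonzero element of $\Lambda$. Let $\bs$ be the first vertex in its support. Exchanging $\beta$ and $\gamma$ if necessary, we have $\al(\bs)>0$. By Corollary \ref{dual}, $\al(N(\bs))>0$, so $\al(\bb)>0$ for some $\bb$ with $\bs\to\bb$. Then $x_{\bs}x_{\bb}$ divides $x^\beta$, a contradiction.

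The monomials outside $J$ therefore have linearly independent images. Hence $\pi$ is injective, and $\KK[\cC]$ is a domain. These monomials also form a basis of $\KK[\cC]$, which forces $J=\ini_{\lex}(I_{\cC})$.
\end{proof}

\section{The algebraic invariants for types $\cQ_1$ and $\cQ_2$}\label{sec5}

We study $S_{\cC}/J$ by induction over the following sets of vertices.

\begin{dfn}
A set $W\seq V$ is \emph{closed} if, whenever $\ba,\bb\in W$ and $\ba\to\bb$, both anti-diagonal corners of $[\ba,\bb]$ lie in $W$. For such a pair we call $\ba$ an \emph{in-neighbor} of $\bb$ in $W$, and $\bb$ an \emph{out-neighbor} of $\ba$ in $W$.

For closed $W$, let $T_W$ be the set of $\ba\in W$ that have an out-neighbor in $W$, and let $\varphi_W(\ba)$ be the first such out-neighbor. Let $\Gamma_W$ be the graph on $T_W$ in which distinct $\ba,\ba'$ are adjacent if $\ba\to\varphi_W(\ba')$ or $\ba'\to\varphi_W(\ba)$. Put $p_W(t)=\sum_Ft^{|F|}$, where $F$ runs over the independent sets of $\Gamma_W$.
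\end{dfn}

The set $V$ is closed. By Lemma \ref{grid}, $T_V=\llc(\cC)$ and $\varphi_V(\llc(A))=\urc(A)$ for $A\in\cC$. So \eqref{canonical} and Proposition \ref{unique} give
\[|T_V|=|\cC|\qquad\text{and}\qquad p_V(t)=\widetilde r_{\cC}(t).\tag{$\ddagger$}\label{top}\]

\begin{lem}\label{match}
Let $W$ be closed, and let $\ba,\bb\in W$ with $\ba\to\bb$. Then $\bb=\varphi_W(\ba)$ if and only if $\ba$ is the last in-neighbor of $\bb$ in $W$. In this case every in-neighbor $\bu$ of $\bb$ in $W$ satisfies $\bu\le\ba$.
\end{lem}

\begin{proof}
Let $\bb=\varphi_W(\ba)$, and let $\bu\in W$ with $\bu\to\bb$. The corners $(u_1,b_2)$ and $(b_1,u_2)$ lie in $W$ and precede $\bb$. The first would be an out-neighbor of $\ba$ if $u_1>a_1$, and the second would be one if $u_2>a_2$. Hence $\bu\le\ba$, and $\ba$ is the last in-neighbor of $\bb$. The converse is the same argument after a half-turn of the plane, which reverses the arrows and both orders.
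\end{proof}

\begin{setup}\label{setup}
Let $W$ be a nonempty closed set and $\bv$ its last vertex, so that $\bv\notin T_W$. Put
$$U=\{\bu\in W\mid\bu\to\bv\},\qquad W'=W\setminus\{\bv\},\qquad W''=W'\setminus U.$$
If $U\ne\emptyset$, let $\be$ be the last vertex of $U$.
\end{setup}

\begin{lem}\label{recursion}
Under Setup \ref{setup}, the sets $W'$ and $W''$ are closed. If $U\ne\emptyset$, then
\begin{itemize}
\item[(1)] $U$ consists of $\be$ and its neighbors in $\Gamma_W$, and $\Gamma_{W'}=\Gamma_W\setminus\{\be\}$$;$
\item[(2)] $\Gamma_{W''}=\Gamma_W\setminus U$.
\end{itemize}
\end{lem}

\begin{proof}
The anti-diagonal corners of an interval precede its upper right corner, so $W'$ is closed. Now let $\ba\to\bb$ with $\ba,\bb\in W''$, and suppose that $\bc=(a_1,b_2)$ lies in $U$. If $v_1\le b_1$, then $[\ba,\bv]\seq[\ba,\bb]\cup[\bc,\bv]$, so $\ba\in U$. If $v_1>b_1$, then $[\bb,\bv]\seq[\bc,\bv]$, so $\bb\in U$. Both are impossible. Exchanging the coordinates gives $(b_1,a_2)\notin U$ as well, so $W''$ is closed.

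(1) By Lemma \ref{match}, $\varphi_W(\ba)=\bv$ holds exactly for $\ba=\be$. Since $\bv$ is the last vertex of $W$, it is then the only out-neighbor of $\be$ in $W$. Hence $\ba\in T_W\setminus\{\be\}$ is adjacent to $\be$ if and only if $\ba\to\bv$. It also follows that $T_{W'}=T_W\setminus\{\be\}$ and that $\varphi_{W'}$ is the restriction of $\varphi_W$.

(2) Clearly $T_{W''}\seq T_W\setminus U$. Let $\ba\in T_W\setminus U$ and $\bw=\varphi_W(\ba)$, so that $\ba\in W''$ and $\bw\ne\bv$. We claim that there is a vertex $\bc\in W''$ such that
$$\bu\to\bc\iff\bu\to\bw\qquad\text{for all }\bu\in W''.$$
Granting this, Lemma \ref{match} for $W$ shows that $\ba$ is the last in-neighbor of $\bc$ in $W''$. The same lemma for $W''$ then gives $\ba\in T_{W''}$ and $\varphi_{W''}(\ba)=\bc$. So the two graphs have the same vertices and, by the claim, the same edges.

If $\bw\notin U$, take $\bc=\bw$. Otherwise $[\bw,\bv]$ is an inner interval. Its anti-diagonal corners $\bc,\bd$ lie in $W'$ and share a coordinate with $\bv$, so they lie in $W''$. Let $\bu\in W''$. Then $\bu\not\to\bv$, and in particular $\bw\le\bu\ll\bv$ fails. Lemma \ref{identity} for $[\bw,\bv]$ therefore reads
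$$|N(\bu)\cap\{\bw\}|=|N(\bu)\cap\{\bc,\bd\}|.$$
Taking $\bu=\ba$, we may name the corners so that $\ba\to\bc$ and $\ba\not\to\bd$. If $\bu\to\bd$ for some $\bu\in W''$, then $\bu\to\bw$, so $\bu\le\ba$ by Lemma \ref{match}. As $\ba\ll\bw\le\bd$, this gives $\ba\to\bd$, a contradiction. Thus $\bd$ never contributes to the right-hand side, and the claim follows.
\end{proof}

For a closed set $W$, put $S_W=\KK[x_{\bw}\mid\bw\in W]$ and
$$J_W=(x_{\ba}x_{\bb}\mid\ba,\bb\in W,\ \ba\to\bb),\qquad R_W=S_W/J_W,\qquad d_W=|W|-|T_W|.$$

\begin{prop}\label{induction}
For every closed set $W$, the ring $R_W$ is Cohen--Macaulay of dimension $d_W$, and its Hilbert series is $p_W(t)/(1-t)^{d_W}$.
\end{prop}

\begin{proof}
We argue by induction on $|W|$, starting from $R_\emptyset=\KK$, and use Setup \ref{setup}. If $U=\emptyset$, then $R_W=R_{W'}[x_{\bv}]$ and $\Gamma_W=\Gamma_{W'}$, and the assertion follows.

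Let $U\ne\emptyset$. The ideal $J_W:x_{\bv}$ is generated by $J_{W''}$ and the variables $x_{\bu}$ with $\bu\in U$. So there is an exact sequence of $S_W$-modules
$$0\longrightarrow R_{W''}[x_{\bv}](-1)\xrightarrow{\ \cdot x_{\bv}\ }R_W\longrightarrow R_{W'}\longrightarrow0.$$
Lemma \ref{recursion} gives $|T_{W'}|=|T_W|-1$ and $|T_{W''}|=|T_W|-|U|$, so $d_{W'}=d_{W''}+1=d_W$. By induction, both outer terms are Cohen--Macaulay of dimension $d_W$. By Lemma \ref{standard}(2), so is $R_W$. Moreover,
$$(1-t)^{d_W}H_{R_W}(t)=p_{W'}(t)+t\,p_{W''}(t).$$
By Lemma \ref{recursion}, the first summand counts the independent sets of $\Gamma_W$ that avoid $\be$, and the second counts those that contain $\be$. Their sum is $p_W(t)$.
\end{proof}

\begin{thm}\label{invariants}
The ring $\KK[\cC]$ is Cohen--Macaulay of dimension $|V(\cC)|-|\cC|$. Its $h$-polynomial is $\widetilde r_{\cC}(t)$, and $\reg(\KK[\cC])=r(\cC)$.
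\end{thm}

\begin{proof}
By Theorem \ref{prime}, $S_{\cC}/\ini_{\lex}(I_{\cC})=R_V$. By Proposition \ref{induction} and \eqref{top}, this ring is Cohen--Macaulay of dimension $|V|-|\cC|$, with $h$-polynomial $\widetilde r_{\cC}(t)$. Lemma \ref{standard}(1) transfers these properties to $\KK[\cC]$. Finally, Lemma \ref{standard}(3) gives $\reg(\KK[\cC])=\deg\widetilde r_{\cC}(t)=r(\cC)$.
\end{proof}

Together with the reflection in Section \ref{sec2}, Theorems \ref{prime} and \ref{invariants} prove the Main Theorem for both types. We close with a small case in which a corner is replaced in Lemma \ref{recursion}(2).

\begin{ex}
Let $\cC$ consist of the unit cells with lower left corners $(0,0)$, $(1,0)$ and $(1,1)$, and take $W=V$. The graph $\Gamma_V$ is the path through these three points in this order. Here $\bv=(2,2)$ and $U=\{(1,0),(1,1)\}$. For $\ba=(0,0)$, the vertex $\varphi_V(\ba)=(1,1)$ lies in $U$, and it is replaced by $\varphi_{W''}(\ba)=(2,1)$. The graph $\Gamma_{W'}$ is an edge and $\Gamma_{W''}$ is a single vertex. Hence $\KK[\cC]$ has dimension $8-3=5$ and $h$-polynomial
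$$(1+2t)+t(1+t)=1+3t+t^2.$$
\end{ex}

\end{document}
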